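\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\title[The circle action and the complex orientation]
{The circle action on $THH(MU)$ and $THH(BP)$ \\
by way of the complex orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N22 (primary), 55P43, 55P91 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Rognes' calculation of the $\sigma$-operator on
$\pi_* THH(BP)$ and $\pi_* THH(MU)$.  The exterior generators arise as
coefficients of the power series $-\log'(x)\,\sigma(x)$, where $x$ is the
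complex orientation.  The argument uses neither a Hopf algebroid nor a
spectral sequence for $THH$.  It also gives a closed formula for $\sigma$
on the alternative generators $e_n$ of $\pi_* THH(MU)$.
\end{abstract}

\maketitle

\section{Introduction}

The circle group acts on the topological Hochschild homology $THH(R)$ of
any $E_1$ ring spectrum~$R$, and we write this action on the right.  Let
$s \in \pi_1^S(S^1_+)$ be the stable class that has degree one on $S^1$
and projects to zero in $\pi_1(S)$, where $S$ is the sphere spectrum.
Acting by $s$ defines the operator
$$
\sigma \colon \pi_* THH(R) \longto \pi_{*+1} THH(R) \,.
$$
Up to multiples of the Hopf map, this is the $d^2$-differential in the
Tate spectral sequence for $THH(R)^{tS^1}$.  It is therefore the first
thing to calculate on the way from $THH(R)$ to topological cyclic
homology.

We consider the $E_\infty$ ring spectrum $MU$ and, at any prime~$p$, the
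spectrum $BP$ with the $E_4$ structure of Basterra and
Mandell~\cite{BM13}.  In both cases $\pi_* THH(R)$ is an exterior algebra
over $\pi_*(R)$.  This was recorded by McClure and Staffeldt
\cite[Rem.~4.3]{MS93}, with attribution to Baker and Smith, and for $MU$
it is explained by the equivalence $THH(MU) \simeq MU \wedge SU_+$
of~\cite{BCS10}.  Rognes~\cite{Rog20} singled out exterior generators and
determined~$\sigma$.  Our aim is a simpler proof of his main theorem,
including the exterior algebra structure.

\begin{theorem}[{\cite[Thm.~1.1]{Rog20}}] \label{thm:main}
Write $\pi_*(BP) = \bZ_{(p)}[v_n \mid n\ge1]$, with the Hazewinkel
generators.  There are classes $\lambda_n$ of degree $2p^n-1$ such that
$$
\pi_* THH(BP) = \pi_*(BP) \otimes E(\lambda_n \mid n\ge1) \,.
$$
On this ring $\sigma$ is a right derivation, with $\sigma(\lambda_n) = 0$
and
\begin{equation} \label{eq:recursion}
p \lambda_n = \sigma(v_n) + \sum_{i=1}^{n-1} \Bigl( v_{n-i}^{p^i} \lambda_i
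  + (p^i \ell_i)\, v_{n-i}^{p^i-1} \sigma(v_{n-i}) \Bigr)
\end{equation}
for all $n\ge1$.  The elements $p^i \ell_i$ lie in $\pi_*(BP)$, and are
determined by $\ell_0 = 1$ and
\begin{equation} \label{eq:Hazewinkel}
p \ell_n = \sum_{i=0}^{n-1} \ell_i v_{n-i}^{p^i} \,.
\end{equation}
\end{theorem}

Equation~\eqref{eq:recursion} is the derivative of~\eqref{eq:Hazewinkel},
once one knows that $\sigma(\ell_n) = \lambda_n$.  The substance of the
theorem is that the rational classes $\sigma(\ell_n)$ are integral and
form a system of exterior generators.

To see why they are integral, let $\sigma$ act on the $THH(BP)$-cohomology
of $\CP^\infty$, which contains the orientation~$x$.  The logarithm
$\log(x) = \sum_n \ell_n x^{p^n}$ is the rational first Chern class.  It
comes from the rational sphere, on which the circle acts trivially, so
$\sigma(\log(x)) = 0$.  By the Leibniz rule this says that
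$$
\sum_{n\ge1} \sigma(\ell_n)\, x^{p^n} = - \log'(x)\, \sigma(x) \,,
$$
and both factors on the right are integral.  The $\ell_n$ are also
polynomial generators of $H_*(BP)$, and this will make it easy to check in
homology that their derivatives generate.

Section~\ref{sec:log} recalls what we need about logarithms, and
Section~\ref{sec:thh} calculates $H_* THH(R)$ from the Hochschild homology
of a polynomial ring in one variable.  In Section~\ref{sec:circle} we
prove Theorem~\ref{thm:main} together with its analogue for $MU$.
Section~\ref{sec:absolute} is a supplement.  There we show that the
coefficients $e_n$ of $\sigma(x)$ for $MU$ satisfy
$$
\sigma(e_n) = \sum_{\substack{i+j=n \\ 1 \le i<j}} (j-i)\, e_i e_j \,.
$$
These values are calculated for $n\le4$ in \cite[Thm.~5.4]{Rog20}, where
no closed formula is given.

The proof in~\cite{Rog20} interprets the simplicial ring
$\pi_* THH(R)_\bullet$ in terms of chains of strict isomorphisms of formal
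group laws, and shears it into a bar construction.  It then locates
$\sigma$ in the multiplicative skeleton spectral sequence by means of the
right unit $\eta_R$, and inserts Quillen's formula for $\eta_R(\ell_n)$.
One can trade the shearing for the K\"unneth spectral sequence of
$R \wedge_{R \wedge R} R$ and suspension maps as in \cite[App.~A]{HW22}.
That route still requires $\pi_*(R \wedge R)$, the formula for $\eta_R$,
and the detection of $\sigma$ and of products in a spectral sequence.  Our
proof needs none of these, and quotes no previous calculation of
$THH(MU)$ or $THH(BP)$.

Several ingredients are not new.  The last steps, in which torsion-freeness
gives $\sigma(\lambda_n) = 0$ and one
differentiates~\eqref{eq:Hazewinkel}, are Rognes'.  The Leibniz rule is
from~\cite{AR05}.  The homology of $THH(R)$ is well known, and is usually
found with the B\"okstedt spectral sequence; see \cite{MS93}, \cite{AR05},
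\cite{BR05}, and \cite{LNR26} for a recent application.  Replacing an
algebra by free or polynomial algebras before applying a bar construction
is also a familiar device, as in \cite[\S1]{KN22} and \cite[\S4]{HW22}.
What we add is the construction of the generators from $\sigma(x)$, for
which we know no earlier reference.

\section{Complex orientations and logarithms}
\label{sec:log}

From now on $(R,k)$ is either $(MU, \bZ)$ or $(BP, \bZ_{(p)})$.  We put
$H = Hk$ and $H_*(X) = \pi_*(H \wedge X)$, and write $X_\bQ$ for the
rationalization of a spectrum~$X$.  The Hurewicz homomorphism $h$
identifies $\pi_*(X) \otimes \bQ$ with $H_*(X) \otimes \bQ$.

The following classical facts can be found in \cite{Qui69} and
\cite[Part~II, \S\S2--8, 15, 16]{Ada74}.  The ring $\pi_*(R)$ is
torsion-free and concentrated in even degrees.  There is an orientation
$x \in \tilde R^2(\CP^\infty)$, and for every ring map $R \to E$ to a
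homotopy commutative ring spectrum we have
$$
E^*(\CP^N) = \pi_*(E)[x]/(x^{N+1})
\qquad\text{and}\qquad
E^*(\CP^\infty) = \pi_*(E)[[x]] \,.
$$
The formal group law $F$ of $x$ has a logarithm
$$
\log(x) = \sum_{n\ge0} m_n x^{n+1} \,,
\qquad m_n \in \pi_{2n}(R) \otimes \bQ \,,
$$
characterized by $m_0 = 1$ and $\log F(x,y) = \log(x) + \log(y)$.
Let $J$ be the set of all positive integers for $R = MU$, and let
$J = \{p^i-1 \mid i\ge1\}$ for $R = BP$.  Then
\begin{equation} \label{eq:HR}
H_*(R) = k[m_n \mid n \in J] \subset \pi_*(R) \otimes \bQ \,.
\end{equation}
Indeed, the standard polynomial generators of $H_*(MU)$ are the
coefficients of the series inverse to $\log(x)$.  Quillen's idempotent,
which splits off $BP$, fixes $m_n$ when $n+1$ is a power of~$p$ and
annihilates it otherwise.  For $BP$ we write $\ell_i = m_{p^i-1}$, and the
Hazewinkel generators~\cite{Haz76} are defined by~\eqref{eq:Hazewinkel}.

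\begin{lemma} \label{lem:log}
\textup{(a)} The derivative $\log'(x) = \sum_{n\ge0} (n+1) m_n x^n$ has
coefficients in $\pi_*(R)$.  In particular, $p^i \ell_i \in \pi_*(BP)$.

\textup{(b)} The class $\log(x) \in R_\bQ^2(\CP^\infty)$ is in the image of
the homomorphism induced by the unit $S_\bQ \to R_\bQ$.
\end{lemma}

\begin{proof}
(a) Differentiating the functional equation at $y=0$ gives
$\log'(x) \cdot (\partial F/\partial y)(x,0) = 1$.  The second factor has
coefficients in $\pi_*(R)$ and constant term~$1$.

(b) Since $S_\bQ = H\bQ$, the first Chern class has an image
$c(x) \in R_\bQ^2(\CP^\infty)$.  With the appropriate sign it agrees with
$x$ on $\CP^1$, so $c(x) = x + \cdots$.  The first Chern class is additive
on tensor products of line bundles, so $c(F(x,y)) = c(x) + c(y)$.  Hence
$c(x) = \log(x)$.
\end{proof}

\section{Topological Hochschild homology and free algebras}
\label{sec:thh}

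\subsection{Products}
We use the standard formal properties of the cyclic bar construction; see
\cite{BFV07} and \cite[\S IV.2]{NS18}.  The functor $THH$, from $E_1$ ring
spectra to spectra with circle action, is symmetric monoidal and preserves
sequential colimits.  The inclusion of $0$-simplices $A \to THH(A)$ is a
monoidal natural transformation of underlying spectra.  The same holds for
the cyclic bar construction $HH$ formed in $H$-modules, and
$HH(H \wedge A) \simeq H \wedge THH(A)$, compatibly with all this
structure.  These statements hold because smash products commute with
geometric realizations and sequential colimits.

By additivity \cite[Thm.~5.1.2.2]{Lur17}, $R$ is an $E_3$ algebra in $E_1$
ring spectra.  Hence
$$
T = THH(R)
$$
is a connective, homotopy commutative ring spectrum, its unit and product
are equivariant, and $R \to T$ is a ring map.

The operator $\sigma$ is defined on the homotopy of any spectrum with
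circle action.  It is natural for equivariant maps, and it is zero when the
action is trivial, since $s$ projects to zero in $\pi_1(S)$.

\begin{lemma} \label{lem:Leibniz}
Let $E$ be a ring spectrum with a circle action for which the product is
equivariant.  Then $\sigma$ is a right derivation of $\pi_*(E)$, that is,
$$
\sigma(ab) = a\,\sigma(b) + (-1)^{|b|} \sigma(a)\, b \,.
$$
Moreover, $\sigma^2 = 0$ on $\pi_*(E) \otimes \bQ$.
\end{lemma}

\begin{proof}
Stably, $S^1_+ \wedge S^1_+ \simeq S^0 \vee S^1 \vee S^1 \vee S^2$.  Since
$\pi_1^S(S^2) = 0$, a class in $\pi_1^S(S^1_+ \wedge S^1_+)$ is determined
by its two projections to $\pi_1^S(S^1_+)$.  The diagonal therefore takes
$s$ to $1 \wedge s + s \wedge 1$, which gives the formula.  The operator
$\sigma^2$ is the action of an element of the finite group
$\pi_2^S(S^1_+)$.
\end{proof}

The lemma applies to $T$, $T_\bQ$ and $H \wedge T$.  It also applies to the
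function spectra $F(X_+, T)$ and $F(X_+, T_\bQ)$ for any space~$X$, with the
circle acting on the target.  Thus $\sigma$ is a derivation of $T^*(X)$ and
of $T_\bQ^*(X)$, naturally in~$X$.

\subsection{Homology}

\begin{proposition} \label{prop:homology}
$H_*(T)$ is a free $H_*(R)$-module, with basis the products
$\sigma(m_{n_1}) \cdots \sigma(m_{n_q})$ for $q\ge0$ and
$n_1 < \dots < n_q$ in~$J$.
\end{proposition}

\begin{proof}
Put $A = H \wedge R$.  For $n \in J$ let $P_n$ be the free $E_1$
$H$-algebra on a generator $y$ of degree~$2n$, so that
$\pi_*(P_n) = k[y]$, and let $f_n \colon P_n \to A$ send $y$ to~$m_n$.  The
multiplication of $A$ is a map of $E_1$ $H$-algebras.  We can therefore
multiply the $f_n$ to obtain an $E_1$ map $\bigotimes_{n \in J} P_n \to A$,
where the source is the sequential colimit of the finite tensor products
over~$H$.  This map is an equivalence by~\eqref{eq:HR}.  Applying $HH$, we
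find that the product of the maps $HH(f_n)$ is an equivalence
\begin{equation} \label{eq:tensor}
\bigotimes_{n \in J} HH(P_n) \overset{\simeq}\longto HH(A)
  \simeq H \wedge T \,.
\end{equation}

Identify $H$-modules with chain complexes over~$k$
\cite[Thm.~7.1.2.13]{Lur17}.  Then $P_n$ is $k[y]$ with zero differential,
and $HH(P_n)$ is its Hochschild complex.  As $y$ has even degree, the
homology is the usual $k[y] \oplus k[y]\,dy$ \cite[Thm.~3.2.2]{Lod98}.  The
orbit of a $0$-simplex $a$ is the $1$-simplex $1 \otimes a$, which
represents~$da$, so $\sigma(a) = \pm da$.  In other words, $\pi_* HH(P_n)$
has a $k$-basis consisting of the powers $y^i$ and classes $z_i$, for
$i\ge0$, with
$$
\sigma(y^{i+1}) = (i+1) z_i \,.
$$

By~\eqref{eq:tensor} and the K\"unneth theorem, $H_*(T)$ is a free
$k$-module.  A basis is obtained by choosing one of these basis elements
for each $n \in J$, almost always~$1$, and multiplying their images.  The
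image of $y^i$ under $HH(f_n)$ is $m_n^i$.  By naturality of $\sigma$ and
Lemma~\ref{lem:Leibniz}, the image of $(i+1) z_i$ is
$$
\sigma(m_n^{i+1}) = (i+1)\, m_n^i\, \sigma(m_n) \,.
$$
Since $H_*(T)$ is torsion-free, the image of $z_i$ is
$m_n^i\, \sigma(m_n)$.  In view of~\eqref{eq:HR}, this proves the claim.
\end{proof}

\section{The circle action and the orientation}
\label{sec:circle}

Regard $x$ as an element of $\tilde T^2(\CP^\infty)$, so that
$\sigma(x) \in \tilde T^1(\CP^\infty)$.  By Lemma~\ref{lem:log}(a) we may
\emph{define} classes $\lambda'_n \in \pi_{2n+1}(T)$ by
\begin{equation} \label{eq:def}
\sum_{n\ge0} \lambda'_n\, x^{n+1} = - \log'(x)\, \sigma(x) \,.
\end{equation}

\begin{proposition} \label{prop:integral}
The image of $\lambda'_n$ in $\pi_*(T) \otimes \bQ$ is $\sigma(m_n)$.
\end{proposition}

\begin{proof}
We work in $T_\bQ^*(\CP^N)$ with $N>n$, where all sums are finite.  By
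Lemma~\ref{lem:log}(b), $\log(x)$ comes from $S_\bQ^2(\CP^N)$.  The unit
$S_\bQ \to T_\bQ$ is equivariant for the trivial action on its source, so
$\sigma(\log(x)) = 0$.  Since $x$ and the $m_j$ have even degree,
Lemma~\ref{lem:Leibniz} gives
$$
0 = \sigma\Bigl( \sum_j m_j x^{j+1} \Bigr)
  = \sum_j \sigma(m_j)\, x^{j+1} + \log'(x)\, \sigma(x) \,.
$$
Now compare the coefficient of $x^{n+1}$ with that in~\eqref{eq:def}.
\end{proof}

\begin{theorem} \label{thm:both}
For $R = MU$ and for $R = BP$,
$$
\pi_* THH(R) = \pi_*(R) \otimes E(\lambda'_n \mid n \in J) \,.
$$
This ring is torsion-free, and $\sigma$ is the right derivation determined
by $\sigma(\lambda'_n) = 0$ and the rational identities
$\sigma(m_n) = \lambda'_n$.
\end{theorem}

\begin{proof}
The classes $h(\lambda'_n)$ and $\sigma(m_n)$ in $H_*(T)$ agree rationally
by Proposition~\ref{prop:integral}.  They are equal, since $H_*(T)$ is
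torsion-free by Proposition~\ref{prop:homology}.

For each finite subset $I = \{n_1 < \dots < n_q\}$ of $J$, put
$\lambda'_I = \lambda'_{n_1} \cdots \lambda'_{n_q}$.  These classes define
a map
$$
\bigvee_I R \wedge S^{|\lambda'_I|} \longto R \wedge T \longto T \,.
$$
In homology it takes $a \in H_*(R)$ in the $I$-th summand to
$a\, \sigma(m_{n_1}) \cdots \sigma(m_{n_q})$, so it is a homology
isomorphism by Proposition~\ref{prop:homology}.  Its source and target are
connective, and are $p$-local when $R = BP$.  By Whitehead's theorem it is
an equivalence.

Thus the $\lambda'_I$ form a basis of $\pi_*(T)$ over $\pi_*(R)$.  In
particular $\pi_*(T)$ is torsion-free.  Graded commutativity then forces
$(\lambda'_n)^2 = 0$, so we have an exterior algebra.  By
Lemma~\ref{lem:Leibniz}, $\sigma$ is a right derivation and
$\sigma(\lambda'_n) = \sigma^2(m_n) = 0$ holds rationally, hence
integrally.  These values determine $\sigma$, because the $m_n$ generate
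$\pi_*(R) \otimes \bQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R = BP$ in Theorem~\ref{thm:both} and put
$\lambda_n = \lambda'_{p^n-1}$, so that $\sigma(\ell_n) = \lambda_n$.
Applying $\sigma$ to~\eqref{eq:Hazewinkel} gives~\eqref{eq:recursion} in
$\pi_*(T) \otimes \bQ$.  By Lemma~\ref{lem:log}(a), every term lies in the
subring $\pi_*(T)$, so the identity holds there.
\end{proof}

For example, $\sigma(v_1) = p\lambda_1$ and
$\sigma(v_2) = p\lambda_2 - (p+1) v_1^p \lambda_1$.

\begin{remark}
In a torsion-free ring, \eqref{eq:recursion} determines the $\lambda_n$
inductively, so our generators are the same as Rognes'.  For $MU$, his
classes $\lambda'_n$ also satisfy $\sigma(m_n) = \lambda'_n$
\cite[Prop.~5.2]{Rog20}, and hence agree with ours.
\end{remark}

\section{Absolute coordinates and the right unit}
\label{sec:absolute}

Let $R = MU$.  Since $\lambda'_0 = \sigma(1) = 0$, we can write
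$$
\sigma(x) = \sum_{n\ge1} e_n x^{n+1} \,,
\qquad e_n \in \pi_{2n+1} THH(MU) \,.
$$
Equation~\eqref{eq:def} then reads
\begin{equation} \label{eq:lambda-e}
\lambda'_n = - e_n - \sum_{i=1}^{n-1} (i+1) m_i\, e_{n-i} \,.
\end{equation}
This change of variables is invertible over $\pi_*(MU)$, so the $e_n$ are
another system of exterior generators.

\begin{theorem} \label{thm:en}
For all $n\ge1$,
$$
\sigma(e_n) = \sum_{\substack{i+j=n \\ 1 \le i<j}} (j-i)\, e_i e_j \,.
$$
\end{theorem}

\begin{proof}
The ring $T^*(\CP^N)$ is torsion-free, so Lemma~\ref{lem:Leibniz} gives
$$
0 = \sigma^2(x) = \sum_{i\ge1} \sigma(e_i)\, x^{i+1}
  + \sum_{i,j\ge1} (i+1)\, e_i e_j\, x^{i+j+1}
$$
for every~$N$.  Take the coefficient of $x^{n+1}$, and use that
$e_j e_i = - e_i e_j$ and $e_i^2 = 0$.
\end{proof}

In low degrees we find $\sigma(e_1) = \sigma(e_2) = 0$,
$\sigma(e_3) = e_1 e_2$, $\sigma(e_4) = 2 e_1 e_3$ and
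$\sigma(e_5) = 3 e_1 e_4 + e_2 e_3$.  The integers $j-i$ are the structure
constants of the Lie algebra spanned by the vector fields $x^{n+1}\, d/dx$,
whose role in complex cobordism goes back to Buchstaber and
Shokurov~\cite{BS78}.

Finally, we recover the description of $\sigma$ by the right unit.  Use the
left units to write $\pi_*(MU \wedge MU) = \pi_*(MU)[b_n \mid n\ge1]$ and
$\pi_*(BP \wedge BP) = \pi_*(BP)[t_n \mid n\ge1]$.  Let $K$ be the ideal
generated by the $b_n$, respectively by the~$t_n$.

\begin{proposition} \label{prop:etaR}
For $a \in \pi_*(R)$, the class $\sigma(a)$ is obtained from
$\eta_R(a) - a \in K/K^2$ by substituting $e_n$ for $b_n$ when $R = MU$,
and $\lambda_n$ for $t_n$ when $R = BP$.
\end{proposition}

\begin{proof}
Both expressions are derivations in $a$ with values in a torsion-free
module, so it suffices to compare them rationally on the~$m_n$.  Put
$f(x) = x + \sum_{n\ge1} b_n x^{n+1}$ and $t_0 = 1$.  By
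\cite[Part~II, Prop.~9.4, Thm.~16.1]{Ada74},
\begin{align*}
\sum_{n\ge0} \eta_R(m_n)\, x^{n+1} &= \log(f^{-1}(x))
  \equiv \log(x) - \log'(x) \sum_{n\ge1} b_n x^{n+1} \,, \\
\eta_R(\ell_n) &= \sum_{i+j=n} \ell_i t_j^{p^i} \equiv \ell_n + t_n
\end{align*}
modulo $K^2$, for $MU$ and $BP$ respectively.  The claim follows
from~\eqref{eq:def} and Proposition~\ref{prop:integral}.
\end{proof}

The generators that \cite[Thm.~5.4]{Rog20} associates to the absolute
coordinates $b_n$ have this same property.  They therefore
satisfy~\eqref{eq:lambda-e}, and coincide with our~$e_n$.

\end{document}
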